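\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ma}{\mathcal M}
\newcommand{\La}{\mathcal L}
\newcommand{\Ell}{\mathrm L}
\newcommand{\HT}{\mathrm H}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ue}{\mathrm e}
\newcommand{\ui}{\mathrm i}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
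\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Functional calculus and the necessity of UMD]{Functional calculus for $C_0$-groups and the necessity of the UMD property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Banach space $X$ is a UMD space as soon as $\Ell^p(\R;X)$ admits a single discontinuous scalar Fourier multiplier. This follows from a sharp lower bound for the norm of an arbitrary multiplier in terms of its oscillation at a point. If $X$ is not UMD then its multipliers also obey the theorems of Wiener, Helson and Beurling--Helson for Fourier transforms of measures. Together with a converse construction, this determines exactly for which functions in the analytic Mikhlin algebra the functional calculus for $C_0$-groups requires the UMD property. We also show that the Riesz projection has the smallest norm among all nontrivial idempotent multipliers on the line.
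\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $-\ui A$ generate a $C_0$-group $(U(s))_{s\in\R}$ on a Banach space $X$ with $M:=\sup_s\norm{U(s)}<\infty$, and let $p\in(1,\infty)$. According to the transference principle of Berkson, Gillespie and Muhly \cite{BGM},
\begin{equation}\label{eq:BGM}
\Big\|\int_\R U(s)\,\mu(\mathrm ds)\Big\|_{\La(X)}\le M^2\norm{\F\mu}_{p,X}
\end{equation}
for each complex Borel measure $\mu$. Here $\norm{\cdot}_{p,X}$ is the norm of the algebra $\Ma_{p,X}(\R)$ of scalar Fourier multipliers on $\Ell^p(\R;X)$. Equality holds for the translation group on $\Ell^p(\R;X)$, so this algebra is the natural functional calculus for groups over $X$.

If $X$ is a UMD space then $\Ma_{p,X}(\R)$ contains the sign function and all Mikhlin multipliers. Haase \cite{Haase09} deduced that every group generator on $X$ has a bounded calculus for the analytic Mikhlin algebra
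\[
\HT^\infty_1(\St_\w):=\Big\{f\in\HT^\infty(\St_\w)\ \Big|\ \sup_{z\in\St_\w}(1+\abs z)\abs{f'(z)}<\infty\Big\},
\]
where $\St_\w:=\{z\in\C\mid\abs{\Imag z}<\w\}$ and $\w$ exceeds the type of the group. Haase and Rozendaal \cite{HR} removed the assumption on $X$, at the price of passing to the real interpolation spaces $(X,\mathrm D(A))_{\theta,q}$. This leaves open what can be done on the space itself. Which functions remain available without the UMD property, and for which functions is that property indispensable?

The known results concern symbols of a special form. Bourgain \cite{Bourgain} proved that UMD is necessary for the sign function, and Guerre-Delabri\`ere \cite{GD} treated the imaginary powers of the Laplacian; see also \cite{Hytonen}. Geiss, Montgomery-Smith and Saksman \cite{GMS} handled smooth homogeneous symbols on $\R^d$, comparing the even ones with the UMD constant $\beta_{p,X}$ and the odd ones with the norm $\hbar_{p,X}$ of the Hilbert transform. Their work was extended in \cite{CH,Yaroslavtsev}. We show that neither homogeneity nor regularity plays a role: any discontinuity suffices. For the essential oscillation $\osc(m,\xi)$ see Section \ref{sec:notation}, and for the proof see Theorem \ref{thm:osc}.

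\begin{theorem}\label{thm:A}
Let $X$ be a Banach space, $p\in(1,\infty)$, and let $\Gamma$ be a second countable locally compact abelian group. Then
\[
\osc(m,\xi)\le\Big(\frac2{\beta_{p,X}}+\frac2{\hbar_{p,X}}\Big)\norm m_{p,X}\qquad(m\in\Ma_{p,X}(\Gamma),\ \xi\in\Gamma).
\]
In particular, $X$ is a UMD space if and only if $\Ma_{p,X}(\R)$ contains a discontinuous function.
\end{theorem}

Both terms in this estimate are sharp (Remark \ref{rem:sharp}). Theorem \ref{thm:A} says that, outside the class of UMD spaces, multipliers share the continuity of Fourier transforms of measures. The resemblance persists at infinity, where the next result takes the place of Wiener's lemma. It is proved as Theorem \ref{thm:wiener}.

\begin{theorem}\label{thm:B}
If $X$ is not a UMD space then each $m\in\Ma_{p,X}(\R)$ is a sum $m=g+h$, where $g$ is Bohr almost periodic, $\norm g_{p,X}\le\norm m_{p,X}$, and
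\begin{equation}\label{eq:null}
\lim_{R\to\infty}\ \sup_{y\in\R}\ \frac1{2R}\int_{y-R}^{y+R}\abs{h(s)}^2\ud s=0.
\end{equation}
\end{theorem}

These obstructions have a converse. Say that $m$ \emph{characterizes UMD} if the spaces $X$ with $m\in\Ma_{p,X}(\R)$ are precisely the UMD spaces. In Theorem \ref{thm:class} we show that a symbol which is periodic or has a limit at infinity, and which is a multiplier for all UMD spaces, characterizes UMD if and only if it is discontinuous. We also classify all Mikhlin symbols in this way.

For groups we obtain a complete answer to the question above. Call $f\in\HT^\infty(\St_\w)$ \emph{group-bounded over $X$} if $f(A)$ is bounded whenever $-\ui A$ generates a $C_0$-group of type less than $\w$ on $\Ell^p(\R;X)$. This covers all such groups on the complemented subspace $X$. The following is Theorem \ref{thm:calculus}.

\begin{theorem}\label{thm:C}
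Let $\w>0$ and $f\in\HT^\infty_1(\St_\w)$.
\begin{itemize}
\item[a)] If $f(s)$ does not converge as $s\in\R$, $\abs s\to\infty$, then $f$ is group-bounded over $X$ if and only if $X$ is a UMD space.
\item[b)] If $f(s)$ does converge, then $f$ is group-bounded over some uniformly convex Banach lattice which is not a UMD space.
\end{itemize}
\end{theorem}

So the interpolation spaces in \cite{HR} cannot be dispensed with for any non-UMD space and any function without a limit at infinity. Some of our results appear to be new even for $X=\C$. For instance, every nontrivial idempotent multiplier on $\Ell^p(\R)$ has norm at least $1/\sin(\pi/p)$ (Proposition \ref{prop:riesz}).

The method goes back to Bourgain's use of widely separated frequencies in \cite{Bourgain}, as refined in \cite{GMS}. The closest precedent for Theorem \ref{thm:A} is the theorem of Kazaniecki and Wojciechowski \cite{KW} that multipliers on the Sobolev space $\dot{\mathrm W}^{1}_{1}(\R^d)$ are continuous. Their proof also selects frequencies by backward induction and separates a symmetric from an asymmetric case. Here the frequencies are chosen at random, from sets of positive measure or according to invariant means, and the test functions involve only the first harmonics of each new frequency. This is why nothing has to be assumed about the symbol.

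Section \ref{sec:prelim} collects what we need about multipliers and functional calculus. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:transference}, and the converse and Theorem \ref{thm:C} in Section \ref{sec:calculus}. Section \ref{sec:additional} deals with projections, the theorems of Helson and Beurling--Helson, and sectorial operators.

\subsection{Notation and terminology}\label{sec:notation}

Banach spaces are complex and nonzero. We fix $p\in(1,\infty)$, with conjugate exponent $p'$, and put $p^*:=\max(p,p')$. The circle $\T\subseteq\C$ carries its Haar probability measure.

The \emph{UMD constant} $\beta_{p,X}\in[1,\infty]$ is the least $C$ such that
\[
\Big\|\sum_i\epsilon_id_i\Big\|_p\le C\Big\|\sum_id_i\Big\|_p
\]
for all finite $X$-valued martingale difference sequences $(d_i)$ and all $\epsilon_i\in\{-1,1\}$. The constant is unchanged if one only admits $d_i=r_ih_i(r_1,\dots,r_{i-1})$ with independent Rademacher variables $r_i$ \cite[Theorem 4.2.5]{HNVW}. We let $\hbar_{p,X}:=\norm{\sgn}_{p,X}\in[1,\infty]$ and
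\[
\kappa_{p,X}:=\frac2{\beta_{p,X}}+\frac2{\hbar_{p,X}},
\]
with $1/\infty:=0$. By the theorems of Burkholder and Bourgain \cite[Chapter 5]{HNVW}, $\beta_{p,X}$ and $\hbar_{p,X}$ are finite simultaneously. Hence $\kappa_{p,X}=0$ if and only if $X$ is not a UMD space.

Throughout, $G$ is a second countable locally compact abelian group. Its dual group $\Gamma$ is written additively, and $\xi(t)$ is the value of $\xi\in\Gamma$ at $t\in G$. The Fourier transform is $\F u(\xi):=\int_Gu(t)\overline{\xi(t)}\ud t$. For $k\in\Z^n$ and $\boldsymbol\xi\in\Gamma^n$ we write $k\cdot\boldsymbol\xi:=\sum_jk_j\xi_j$.

For $m\in\Ell^\infty(\Gamma)$ and $\xi\in\Gamma$, $\osc(m,\xi)$ is the infimum of the diameters of the essential ranges of $m$ on the neighborhoods of $\xi$. It vanishes for all $\xi$ if and only if $m$ agrees almost everywhere with a continuous function. We then call $m$ \emph{continuous} and identify it with that function. Otherwise $m$ is \emph{discontinuous}.

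\section{Fourier multipliers and functional calculus}\label{sec:prelim}

\subsection{Fourier multipliers}

For $m\in\Ell^\infty(\Gamma)$ let $T_mu:=\F^{-1}(m\F u)$. Then $\norm m_{p,X}$ is the $\Ell^p(G;X)$-norm of $T_m$ acting on $(\Ell^2\cap\Ell^p)(G)\otimes X$, and $\Ma_{p,X}(\Gamma)$ consists of those $m$ for which it is finite. We use the following standard facts without further mention; see \cite{HNVW}.
\begin{itemize}
\item $\Ma_{p,X}(\Gamma)$ is a Banach algebra, $\norm m_\infty\le\norm m_{p,\C}\le\norm m_{p,X}$, and $\norm{\F\mu}_{p,X}\le\norm\mu$ for measures $\mu$.
\item The norm is invariant under translations, multiplication by continuous characters and, on $\R^d$, invertible linear substitutions.
\item Closed balls are weak$^*$ closed in $\Ell^\infty(\Gamma)$. In particular they are stable under averaging and under bounded pointwise limits of sequences.
\item $\norm m_{p',X^*}=\norm m_{p,X}=\norm m_{p,\Ell^p(\R;X)}$. If $H$ is a Hilbert space then $\norm m_{p,H}=\norm m_{p,\C}$ and $\norm m_{2,H}=\norm m_\infty$.
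\end{itemize}

Let $(V_l)_{l\in\N}$ be a F\o lner sequence of compact subsets of $G$, and set $\rho_l:=\abs{\F\ind_{V_l}}^2/\abs{V_l}$. The $\rho_l$ are even probability densities on $\Gamma$ whose inverse Fourier transforms $\abs{V_l\cap(V_l+t)}/\abs{V_l}$ tend to $1$ locally uniformly. So they form an approximate identity. We need a version of de Leeuw's restriction theorem \cite{deLeeuw}.

\begin{lemma}\label{lem:restriction}
Let $m\in\Ma_{p,X}(\Gamma)$, $\boldsymbol\xi\in\Gamma^n$ and $l\in\N$. Then $k\mapsto(m*\rho_l)(k\cdot\boldsymbol\xi)$ has norm at most $\norm m_{p,X}$ in $\Ma_{p,X}(\Z^n)$. If $m$ is continuous then so does $k\mapsto m(k\cdot\boldsymbol\xi)$.
\end{lemma}

\begin{proof}
Let $V:=V_l$ and let $P(z)=\sum_kx_kz^k$ be an $X$-valued trigonometric polynomial on $\T^n$. Put $\zeta(t):=(\xi_j(t))_{j=1}^n$ and $F_z(t):=\ind_V(t)P(z\zeta(t))$. Then
\[
T_mF_z(t)=\sum_kx_k(z\zeta(t))^kg_k(t),\qquad g_k:=T_{m(\cdot+k\cdot\boldsymbol\xi)}\ind_V.
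\]
Integrating $\norm{T_mF_z}_p^p\le\norm m_{p,X}^p\norm{F_z}_p^p$ over $z$ and using rotation invariance gives
\[
\frac1{\abs V}\int_V\Big\|\sum_kx_kg_k(t)z^k\Big\|^p_{\Ell^p(\T^n;X)}\ud t\le\norm m_{p,X}^p\norm P_p^p.
\]
By Plancherel's theorem the mean of $g_k$ over $V$ is $(m*\rho_l)(k\cdot\boldsymbol\xi)$. Jensen's inequality now proves the first statement, and the second follows as $l\to\infty$.
\end{proof}

In the other direction we use an extension operator of the kind introduced by Jodeit \cite{Jodeit}. For a bounded sequence $v$ on $\Z$ let
\[
Jv(s):=\sum_{k\in\Z}v(k)\Big(\frac{\sin\pi(s-k)}{\pi(s-k)}\Big)^2\qquad(s\in\R).
\]
This is a Lipschitz function which agrees with $v$ on $\Z$. The weights sum to one, so $Jv$ inherits any limit that $v$ has at $+\infty$ or at $-\infty$.

\begin{lemma}\label{lem:extension}
$\norm{Jv}_{p,X}\le\norm v_{p,X}$ for all $v\in\Ma_{p,X}(\Z)$.
\end{lemma}

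\begin{proof}
By passing to Fej\'er means we may assume that $v$ has finite support. Cut $\R$ into the intervals $a+[2\pi j,2\pi(j+1))$, $j\in\Z$, and let $T_v$ act on each of them. This gives an operator of norm $\norm v_{p,X}$ on $\Ell^p(\R;X)$. Its average over $a\in[0,2\pi]$ is convolution with
\[
t\mapsto\frac1{2\pi}\Big(1-\frac{\abs t}{2\pi}\Big)_+\sum_kv(k)\ue^{\ui kt},
\]
and the Fourier transform of this kernel is $Jv$.
\end{proof}

\subsection{Functional calculus}

For the holomorphic calculus on strips we refer to \cite{HaaseBook} and \cite[Section 2]{HR}. Let $-\ui A$ generate a $C_0$-group $U$ on a Banach space $Z$, of type $\theta(U)<\alpha<\w$. If $f\in\HT^\infty(\St_\w)$ is $O(\abs z^{-2})$ at infinity, then $f=\F\mu$ and $f(A)=\int U(s)\,\mu(\mathrm ds)$ for a measure $\mu$ with $\int\ue^{\alpha\abs s}\abs\mu(\mathrm ds)<\infty$. For such $f$, Haase's transference principle \cite[Theorem 3.2]{Haase09} reads
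\begin{equation}\label{eq:haase}
\norm{f(A)}\le C\,\norm{f(\cdot+\ui\alpha)+f(\cdot-\ui\alpha)}_{p,Z},
\end{equation}
with $C$ independent of $f$.

\begin{lemma}\label{lem:calculus}
Let $f\in\HT^\infty(\St_\w)$. If $f$ is group-bounded over $X$ then $f|_\R\in\Ma_{p,X}(\R)$. Conversely, if $f(\cdot+\ui\alpha)\in\Ma_{p,X}(\R)$ for all rational $\alpha\in(-\w,\w)$, then $f$ is group-bounded over $X$.
\end{lemma}

\begin{proof}
For $k>2\w$ let $\tau_k(z):=k^2(k+\ui z)^{-2}$. Then $\tau_k\to1$ boundedly and pointwise on $\St_\w$. For $\abs\alpha<\w$, the function $\tau_k(\cdot+\ui\alpha)$ is the Fourier transform of $k^2t\ue^{-(k-\alpha)t}\ind_{(0,\infty)}(t)$, which has $\Ell^1$-norm at most $4$.

For the translation group $U(s)F:=F(\cdot-s)$ on $\Ell^p(\R;X)$ one has $T_{f\tau_k}=(f\tau_k)(A)=f(A)\tau_k(A)$. Hence $\norm{f\tau_k}_{p,X}\le4\norm{f(A)}$, and the first statement follows as $k\to\infty$.

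For the second, let $U$ act on $Z:=\Ell^p(\R;X)$ and choose a rational $\alpha\in(\theta(U),\w)$. By \eqref{eq:haase} the operators $(f\tau_k)(A)$ are uniformly bounded. So $f(A)$ is bounded, by the Convergence Lemma \cite[Proposition 5.1.7]{HaaseBook}.
\end{proof}

\section{Transference to martingales}\label{sec:transference}

\subsection{Admissible sets}

Let $C\ge0$. We call $\Pi\subseteq\C^2$ \emph{$C$-admissible} if it is invariant under $(a,b)\mapsto(b,a)$ and has the following property. For all $n,N\in\N$, $\eps>0$ and $(a_1,b_1),\dots,(a_n,b_n)\in\Pi$ there is a $v\in\Ma_{p,X}(\Z^n)$ with $\norm v_{p,X}\le C$ and
\begin{equation}\label{eq:admissible}
\abs{v(k,1,0,\dots,0)-a_j}<\eps,\qquad\abs{v(k,-1,0,\dots,0)-b_j}<\eps
\end{equation}
whenever $1\le j\le n$ and $k\in\{-N,\dots,N\}^{j-1}$.

The proof of the next proposition uses discrete versions of Skorokhod embedding and of the Brownian representation of conjugate functions; compare \cite{GMS}.

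\begin{proposition}\label{prop:martingale}
Let $\Pi$ be $C$-admissible and let $(a,b),(a',b')\in\Pi$. Then
\begin{itemize}
\item[a)] $\norm{a\ind_{(0,\infty)}+b\ind_{(-\infty,0)}}_{p,X}\le C$;
\item[b)] $\abs{a-b}\le2C/\hbar_{p,X}$;
\item[c)] $\abs{a+b-a'-b'}\le4C/\beta_{p,X}$.
\end{itemize}
Consequently $\abs{a-a'}\le\kappa_{p,X}C$.
\end{proposition}

\begin{proof}
Let $z_1,z_2,\dots$ be the coordinates on $\T^\N$, and let $u_j,u_j'$ be $X$-valued $\Ell^p$-functions of $z_1,\dots,z_{j-1}$. Then
\begin{equation}\label{eq:martingale}
\Big\|\sum_{j=1}^n(a_ju_jz_j+b_ju_j'\overline{z_j})\Big\|_p\le C\,\Big\|\sum_{j=1}^n(u_jz_j+u_j'\overline{z_j})\Big\|_p
\end{equation}
for all $(a_j,b_j)\in\Pi$. Indeed, for trigonometric polynomials $u_j,u_j'$ this follows from \eqref{eq:admissible} as $\eps\to0$, and the general case follows by density.

a) Multiply by an additional variable $z_0$, placed before $z_1$. Then \eqref{eq:martingale} shows that, for $x\in X$,
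\begin{equation}\label{eq:constant}
\Big\|ax+\sum_{j=1}^n(au_jz_j+bu_j'\overline{z_j})\Big\|_p\le C\,\Big\|x+\sum_{j=1}^n(u_jz_j+u_j'\overline{z_j})\Big\|_p.
\end{equation}
Fix $\eta\in(0,1)$. Let $\tau$ be the first $j$ with $\eta\abs{z_1+\dots+z_j}\ge1$, and set
\[
d_j:=\eta\ind_{\{\tau\ge j\}}z_j,\qquad W_n:=d_1+\dots+d_n.
\]
The martingale $(W_n)$ is bounded by $1+\eta$, so it converges, and $\tau<\infty$ almost surely. Its limit $W_\infty$ satisfies $1\le\abs{W_\infty}\le1+\eta$, and $W_\infty/\abs{W_\infty}$ is uniformly distributed on $\T$ by rotation invariance. For $k\in\N$,
\[
W_n^k=\sum_{j=1}^nkW_{j-1}^{k-1}d_j+\sum_{j=1}^nR_j,\qquad R_j:=\sum_{l=2}^k\binom klW_{j-1}^{k-l}d_j^{\,l}.
\]
The $R_j$ are martingale differences, and $\abs{R_j}\le c_k\eta\abs{d_j}$ for a constant $c_k$. Two applications of Burkholder's square function inequality for scalar martingales give $\norm{\sum_{j\le n}R_j}_p\le c_{k,p}\,\eta\norm{W_n}_p\le2c_{k,p}\,\eta$.

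Now take finitely many $x_k\in X$, $k\in\Z$, and for $z\in\C$ set
\[
P(z):=\sum_{k\ge0}x_kz^k+\sum_{k\ge1}x_{-k}\overline z^k,\qquad Q(z):=a\sum_{k\ge0}x_kz^k+b\sum_{k\ge1}x_{-k}\overline z^k.
\]
Apply \eqref{eq:constant} with $x=x_0$ and
\[
u_j=\eta\ind_{\{\tau\ge j\}}\sum_{k\ge1}kW_{j-1}^{k-1}x_k,\qquad u_j'=\eta\ind_{\{\tau\ge j\}}\sum_{k\ge1}k\overline{W_{j-1}}^{\,k-1}x_{-k}.
\]
This yields $\norm{Q(W_n)}_p\le C\norm{P(W_n)}_p+O(\eta)$, uniformly in $n$. Letting $n\to\infty$ and then $\eta\to0$, we obtain $\norm Q_{\Ell^p(\T;X)}\le C\norm P_{\Ell^p(\T;X)}$. So the sequence $v$ which equals $a$ for $k\ge0$ and $b$ for $k<0$ satisfies $\norm v_{p,X}\le C$. By Lemma \ref{lem:extension} the dilates $Jv(\lambda\,\cdot)$ have norm at most $C$, and a) follows as $\lambda\to\infty$.

b) Apply a) to $(a,b)$ and to $(b,a)$, and subtract.

c) Take $u_j'=u_j$ in \eqref{eq:martingale}, and average over the choices $(a_j,b_j)_j$ and $(b_j,a_j)_j$. This gives
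\[
\Big\|\sum_j\tfrac12(a_j+b_j)u_j\Real z_j\Big\|_p\le C\,\Big\|\sum_ju_j\Real z_j\Big\|_p.
\]
Given signs $\epsilon_j$, use this with $(a_j,b_j)=(a,b)$ if $\epsilon_j=1$ and $(a_j,b_j)=(a',b')$ otherwise. Use it again with the two pairs interchanged, and subtract. With $c:=\frac14\abs{a+b-a'-b'}$ we get
\begin{equation}\label{eq:cosine}
c\,\Big\|\sum_j\epsilon_ju_j\Real z_j\Big\|_p\le C\,\Big\|\sum_ju_j\Real z_j\Big\|_p.
\end{equation}
Split the variables into consecutive blocks of length $L$. In the $i$-th block run the random walk with steps $\eta\Real z_j$, stop it when it leaves $(-1,1)$ or when the block ends, and call the result $S_i$. The $S_i$ are independent, symmetric and almost surely nonzero, so the $r_i:=\sgn S_i$ are independent Rademacher variables. Moreover, $\limsup_{L\to\infty}\norm{S_i-r_i}_p\le\eta$.

Any finite sum $\sum_iS_ih_i(r_1,\dots,r_{i-1})$ with $X$-valued $h_i$ has the form $\sum_ju_j\Real z_j$. Apply \eqref{eq:cosine} to it, with signs that are constant on each block, and let $L\to\infty$ and then $\eta\to0$. We obtain $c\norm{\sum_i\epsilon_ir_ih_i}_p\le C\norm{\sum_ir_ih_i}_p$, which proves c).

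Finally, $2(a-a')=(a+b-a'-b')+(a-b)-(a'-b')$.
\end{proof}

\subsection{Behavior near a point}

Let $m\in\Ell^\infty(\Gamma)$ and $\xi\in\Gamma$. We write $\Pi(m,\xi)$ for the intersection, over all compact symmetric neighborhoods $W$ of $0$, of the essential ranges of
\[
W\ni\zeta\mapsto\big(m(\xi+\zeta),m(\xi-\zeta)\big).
\]
This set is invariant under $(a,b)\mapsto(b,a)$. By compactness, its projection on the first coordinate has diameter $\osc(m,\xi)$.

\begin{proposition}\label{prop:local}
If $m\in\Ma_{p,X}(\Gamma)$ and $\xi\in\Gamma$, then $\Pi(m,\xi)$ is $\norm m_{p,X}$-admissible.
\end{proposition}

\begin{proof}
We may assume that $\xi=0$. Fix $n$, $N$, $\eps$ and pairs $(a_j,b_j)\in\Pi(m,0)$. We choose compact symmetric neighborhoods $W_n\supseteq\dots\supseteq W_1$ of $0$ and probability measures $\nu_j$ on $W_j$, starting from an arbitrary $W_n$.

Given $W_j$, the set
\[
\{\zeta\in W_j\mid\abs{m(\zeta)-a_j}<\eps,\ \abs{m(-\zeta)-b_j}<\eps\}
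\]
has finite positive measure. Let $\nu_j$ be normalized Haar measure on it. The functions $g_j^\pm(y):=\int m(y\pm\zeta)\,\nu_j(\mathrm d\zeta)$ are continuous, being convolutions of a bounded and an integrable function. Hence
\[
O_j:=\{y\in\Gamma\mid\abs{g_j^+(y)-a_j}<\eps,\ \abs{g_j^-(y)-b_j}<\eps\}
\]
is an open neighborhood of $0$. If $j>1$, choose $W_{j-1}\subseteq W_j$ so small that all sums of $nN$ of its elements lie in $O_j$.

Let $\xi_1,\dots,\xi_n$ be independent with distributions $\nu_1,\dots,\nu_n$, and put $v_l(k):=\E\,(m*\rho_l)(k\cdot\boldsymbol\xi)$ for $k\in\Z^n$. Then $\norm{v_l}_{p,X}\le\norm m_{p,X}$ by Lemma \ref{lem:restriction}. If $k\in\{-N,\dots,N\}^{j-1}$ then $y:=\sum_{i<j}k_i\xi_i$ takes its values in $O_j$, and
\[
v_l(k,\pm1,0,\dots,0)=\E\,(g_j^\pm*\rho_l)(y)\longrightarrow\E\,g_j^\pm(y)\qquad(l\to\infty).
\]
Only finitely many $k$ occur, so $v_l$ satisfies \eqref{eq:admissible} for large $l$.
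\end{proof}

\begin{theorem}\label{thm:osc}
Let $m\in\Ma_{p,X}(\Gamma)$ and $\xi\in\Gamma$. Then
\[
\osc(m,\xi)\le\kappa_{p,X}\norm m_{p,X}.
\]
One may replace $\kappa_{p,X}$ by $2/\beta_{p,X}$ if $m(\xi+\cdot)$ is even, and by $2/\hbar_{p,X}$ if it is odd. If $X$ is not a UMD space then $m$ is continuous.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:martingale} and \ref{prop:local}. In the even case all elements of $\Pi(m,\xi)$ have the form $(a,a)$, and part c) of Proposition \ref{prop:martingale} applies. In the odd case they have the form $(a,-a)$, and part b) applies.
\end{proof}

Since $\sgn\in\Ma_{p,X}(\R)$ for UMD spaces $X$, this proves Theorem \ref{thm:A}.

\begin{remark}\label{rem:sharp}
The even and the odd estimate are sharp for every UMD space. The symbols $\sgn$ on $\R$ and $(\xi_1^2-\xi_2^2)/\abs\xi^2$ on $\R^2$ both have oscillation $2$ at the origin. The first has norm $\hbar_{p,X}$, and the second has norm $\beta_{p,X}$ by \cite[Theorem 1.1]{GMS}. Neither term of $\kappa_{p,X}$ can be absorbed into the other, since Lorist and van Neerven \cite{LN} have shown that either constant can be as large as the square of the other, up to a factor depending on $p$.
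\end{remark}

\begin{remark}
By \cite{Burkholder,Pichorides}, $\beta_{p,\C}=p^*-1$ and $\hbar_{p,\C}=\cot(\pi/2p^*)$. So a scalar multiplier with $\liminf_{p\to\infty}\norm m_{p,\C}/p=0$ is continuous. In other words, the linear growth in $p$ that is familiar from singular integrals is the slowest growth that a discontinuous multiplier can have.
\end{remark}

\subsection{Behavior at infinity}

In this subsection $\Gamma=\R$. A \emph{character} is any homomorphism $\chi\colon\R\to\T$, continuous or not, and $e_t(s):=\ue^{\ui ts}$. \emph{Invariant means} are taken on $\ell^\infty(\R)$, that is, on $\R$ as a discrete group.

\begin{proposition}\label{prop:means}
Let $m\in\Ma_{p,X}(\R)$ be continuous and let $\chi$ be a character. Then
\[
\abs{\Lambda(m\overline\chi)-\Lambda'(m\overline\chi)}\le\kappa_{p,X}\norm m_{p,X}
\]
for all invariant means $\Lambda$ and $\Lambda'$.
\end{proposition}

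\begin{proof}
Let $u:=m\overline\chi$, and let $\Pi$ consist of the pairs $(\Lambda(u),\Lambda(u(-\,\cdot)))$, with $\Lambda$ an invariant mean. The reflection of an invariant mean is an invariant mean, so $\Pi$ is invariant under $(a,b)\mapsto(b,a)$. By Proposition \ref{prop:martingale} it suffices to show that $\Pi$ is $\norm m_{p,X}$-admissible.

Fix $n$, $N$, $\eps$ and pairs $(a_j,b_j)$ coming from invariant means $\Lambda_j$. We choose finitely supported probability measures $\nu_1,\dots,\nu_n$, this time in increasing order. Given $\nu_1,\dots,\nu_{j-1}$, let $Y_j$ be the finite set of all $\sum_{i<j}k_i\xi_i$ with $\abs{k_i}\le N$ and $\xi_i$ in the support of $\nu_i$. By invariance, $\Lambda_j(u(y+\cdot))=a_j$ and $\Lambda_j(u(y-\cdot))=b_j$ for all $y$. Every mean is a weak$^*$ limit of finitely supported probability measures, so we can choose $\nu_j$ with
\[
\Big|\int u(y+\zeta)\,\nu_j(\mathrm d\zeta)-a_j\Big|<\eps,\qquad\Big|\int u(y-\zeta)\,\nu_j(\mathrm d\zeta)-b_j\Big|<\eps\qquad(y\in Y_j).
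\]
Let the $\xi_j$ be independent with distributions $\nu_j$. Then $v(k):=\E\,u(k\cdot\boldsymbol\xi)$ satisfies \eqref{eq:admissible}. For fixed $\boldsymbol\xi$, the map $k\mapsto\overline\chi(k\cdot\boldsymbol\xi)$ is a character of $\Z^n$. Hence $\norm v_{p,X}\le\norm m_{p,X}$ by Lemma \ref{lem:restriction}.
\end{proof}

The next lemma rules out convolution kernels that are spread out thinly. For $p\ne2$ it is a statement about scalar multipliers, in the spirit of the work of Lebedev and Olevskii \cite{LO}.

\begin{lemma}\label{lem:flat}
Suppose that $X$ is not a UMD space. Let $(m_n)$ be a bounded sequence in $\Ma_{p,X}(\R)$ of functions supported in $[-2,2]$. If $\norm{\F^{-1}m_n}_\infty\to0$ then $\norm{m_n}_{\Ell^2}\to0$.
\end{lemma}

\begin{proof}
Let $C:=\sup_n\norm{m_n}_{p,X}$ and $L_n:=T_{m_n}\ind_{[0,1)}$. Then $\norm{L_n}_\infty\to0$. Since $\abs{\F\ind_{[0,1)}}\ge\sin1$ on $[-2,2]$, it suffices to show that $\norm{L_n}_2\to0$. If $p\ne2$, put $q:=\min(p,p')$. Then $\norm{L_n}_q\le C$, and $\norm{L_n}_2^2\le C^q\norm{L_n}_\infty^{2-q}\to0$.

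Let $p=2$, and suppose that $\norm{L_n}_2\to\sigma>0$ along a subsequence. As $\F L_n$ is supported in $[-\pi,\pi]$,
\begin{equation}\label{eq:sampling}
\sum_{j\in\Z}\abs{L_n(t-j)}^2=\norm{L_n}_2^2\qquad(t\in\R).
\end{equation}
Take nonzero $x_1,\dots,x_K\in X$ with $\sum_k\norm{x_k}^2=1$. Let $Y$ be the random vector obtained by selecting $x_k/\norm{x_k}$ with probability $\norm{x_k}^2$ and multiplying it by an independent uniform element of $\T$. Let $(Y_j)_{j\in\Z}$ be independent copies of $Y$. Apply $T_{m_n}$ to $\sum_{0\le j<S}Y_j\ind_{[j,j+1)}$, whose squared norm is $S$. Omitting terms from a sum of independent centered vectors does not increase its second moment. Hence, for integers $S>2R$,
\[
(S-2R)\int_0^1\E\Big\|\sum_{\abs j\le R}L_n(t-j)Y_j\Big\|^2\ud t\le C^2S.
\]
Letting $S\to\infty$ and then $R\to\infty$ gives
\[
\int_0^1\E\Big\|\sum_{j\in\Z}L_n(t-j)Y_j\Big\|^2\ud t\le C^2.
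\]
The $Y_j$ are bounded and lie in a finite-dimensional space. By \eqref{eq:sampling} and Lindeberg's central limit theorem, for each $t$ the sum converges in distribution, along the subsequence, to $\sigma\sum_k\gamma_kx_k$. Here the $\gamma_k$ are independent standard complex Gaussian variables. Fatou's lemma yields $\E\norm{\sum_k\gamma_kx_k}^2\le C^2/\sigma^2$, so $X$ has type $2$.

The same argument applies to $X^*$, so $X$ also has cotype $2$. By Kwapie\'n's theorem \cite{Kwapien}, $X$ is isomorphic to a Hilbert space. This contradicts the assumption.
\end{proof}

\begin{theorem}\label{thm:wiener}
Suppose that $X$ is not a UMD space and let $m\in\Ma_{p,X}(\R)$. Then there is a Bohr almost periodic function $g$ with $\norm g_{p,X}\le\norm m_{p,X}$ such that $h:=m-g$ satisfies \eqref{eq:null}.
\end{theorem}

\begin{proof}
\emph{Step 1: Fourier coefficients.} By Theorem \ref{thm:osc}, $m$ is continuous. By Proposition \ref{prop:means}, for each character $\chi$ the number $c(\chi):=\Lambda(m\overline\chi)$ does not depend on the invariant mean $\Lambda$. For a finitely supported probability measure $\nu$ set
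\[
B_{\nu,\chi}u(y):=\int u(y+\zeta)\overline{\chi(\zeta)}\,\nu(\mathrm d\zeta)\qquad(u\in\ell^\infty(\R),\ y\in\R).
\]
Let $(\nu_\alpha)$ be the uniform distributions on a F\o lner net of finite subsets of $\R$. Then
\begin{equation}\label{eq:almost}
\lim_\alpha\norm{B_{\nu_\alpha,\chi}m-c(\chi)\chi}_\infty=0.
\end{equation}
For otherwise suitable translates of the $\nu_\alpha$ would have a weak$^*$ cluster point whose value at $m\overline\chi$ is not $c(\chi)$, and any such cluster point is an invariant mean.

By \eqref{eq:almost}, $\chi$ is continuous if $c(\chi)\ne0$. Distinct characters are orthonormal with respect to $(u,u')\mapsto\Lambda(u\overline{u'})$, so $\sum_\chi\abs{c(\chi)}^2<\infty$. Hence there is a countable subgroup $D\subseteq\R$ such that $c$ vanishes off $\{e_t\mid t\in D\}$. Give $D$ the discrete topology, let $K$ be its compact dual group, and define $\Phi\in\Ell^2(K)$ by $\Phi(\gamma):=\sum_{t\in D}c(e_t)\gamma(t)$.

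\emph{Step 2: the almost periodic part.} Take $V_l$ and $\rho_l$ as in Section \ref{sec:prelim} for $G=D$, and set
\[
\lambda_l(t):=\frac{\abs{V_l\cap(V_l+t)}}{\abs{V_l}},\qquad P_l:=\sum_{t\in D}\lambda_l(t)\overline{e_t}\ge0,\qquad g_l:=\sum_{t\in D}\lambda_l(t)c(e_t)e_t.
\]
These are finite sums. By \eqref{eq:almost}, $g_l$ is the uniform limit of the functions $\int m(\cdot+\zeta)P_l(\zeta)\,\nu_\alpha(\mathrm d\zeta)$. They are positive combinations of translates of $m$, with total weight tending to $\lambda_l(0)=1$. Thus $\norm{g_l}_{p,X}\le\norm m_{p,X}$.

The operator $T_{g_l}$ is given by $F\mapsto\sum_t\lambda_l(t)c(e_t)F(\cdot+t)$. Test it on finite sums $\sum_{t\in D}x_t\ind_{[t,t+\delta)}$ with $\delta$ small. It follows that the same formula defines an operator of norm at most $\norm m_{p,X}$ on $\ell^p(D;X)$. The symbol of that operator is $\Phi*\rho_l$. These symbols are uniformly bounded and converge to $\Phi$ in $\Ell^2(K)$, hence $\Phi\in\Ma_{p,X}(K)$.

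By Theorem \ref{thm:osc}, now applied on $K$, $\Phi$ is continuous. So $\Phi*\rho_l$ converges uniformly. Since $g_l(y)$ is the value of $\Phi*\rho_l$ at the character $t\mapsto\ue^{\ui ty}$, the $g_l$ converge uniformly to an almost periodic function $g$. It satisfies $\norm g_{p,X}\le\norm m_{p,X}$ and $\Lambda(g\overline\chi)=c(\chi)$ for all $\chi$.

\emph{Step 3: the remainder.} Let $\eps>0$. By \eqref{eq:almost} applied to $h=m-g$, for each $\chi$ there is a $\nu$ with $\norm{B_{\nu,\chi}h}_\infty<\eps$. For fixed $\nu$ this is an open condition on $\chi$ in the topology of pointwise convergence, in which the set of characters is compact. So finitely many measures suffice for all $\chi$. Let $\nu$ be their convolution. Since the operators $B_{\nu',\chi}$ are contractions and $B_{\nu'*\nu'',\chi}=B_{\nu',\chi}B_{\nu'',\chi}$, we have $\norm{B_{\nu,\chi}h}_\infty<\eps$ for every $\chi$.

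Fix $\phi\in\mathrm C_c^\infty(-2,2)$ with $\phi=1$ on $[-1,1]$. Let $y_n\in\R$ and $R_n\to\infty$ be arbitrary, and put $m_n(s):=\phi(s)h(y_n+R_ns)$. This sequence is bounded in $\Ma_{p,X}(\R)$. In the integral for $\F^{-1}m_n(t)$ replace $s$ by $s+\zeta/R_n$, and average over $\zeta$ with respect to $\nu$. Using $\norm{\phi(\cdot+\zeta/R_n)-\phi}_1=O(1/R_n)$ we find, uniformly in $t$,
\[
2\pi\F^{-1}m_n(t)=\int_\R\phi(s)\ue^{\ui ts}\,(B_{\nu,e_{-t/R_n}}h)(y_n+R_ns)\ud s+O(1/R_n).
\]
The integral is at most $\eps\norm\phi_1$ in modulus. As $\eps$ was arbitrary, $\norm{\F^{-1}m_n}_\infty\to0$. Lemma \ref{lem:flat} gives $\norm{m_n}_{\Ell^2}\to0$, and this implies \eqref{eq:null}.
\end{proof}

\begin{remark}
For $m=\F\mu$ the functions $g$ and $h$ are the transforms of the discrete and the continuous part of $\mu$, so $h$ need not vanish at infinity. Eberlein \cite{Eberlein} extended this classical decomposition to weakly almost periodic functions. The conclusion of Theorem \ref{thm:wiener} fails for every UMD space, as the sign function shows.
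\end{remark}

\section{Functional calculus results}\label{sec:calculus}

We begin with the converse to the results of Section \ref{sec:transference}. It rests on two known theorems.

The first is due to Rubio de Francia \cite{RdF}: every UMD Banach function space over a $\sigma$-finite measure space is a complex interpolation space $[H,Y]_\eta$, with $H$ a Hilbert space, $Y$ a UMD space and $\eta\in(0,1)$.

For the second, let $\delta\in[0,\frac14]$ and define $a,b$ by $\frac1a=\frac12+\delta$ and $\frac1b=\frac12-\delta$. Let
\[
E_{0,\delta}:=\C,\qquad E_{N+1,\delta}:=\ell^a_2(\ell^b_2(E_{N,\delta})),
\]
where $\ell^a_2$ is the two-dimensional $\ell^a$-space. Qiu \cite{Qiu} proved that $\beta_{p,E_{N,\delta}}\to\infty$ as $N\to\infty$, for each $\delta>0$.

\begin{proposition}\label{prop:converse}
For each $i\in\N$ let $m_i$ be the sum of a Bohr almost periodic function and a function in $\mathrm C_0(\R)$. Suppose that $m_i\in\Ma_{p,Y}(\R)$ for all UMD spaces $Y$. Then there is a uniformly convex Banach lattice $X$, which is not a UMD space, such that $m_i\in\Ma_{p,X}(\R)$ for all $i$.
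\end{proposition}

\begin{proof}
\emph{Step 1: approximation by measures.} Let $m=g+h$ be one of the $m_i$, with $g$ almost periodic and $h\in\mathrm C_0(\R)$. Translating $m$ by better and better almost periods of $g$ that tend to infinity, we obtain $g$ as a pointwise limit. Hence $\norm g_{p,Y}\le\norm m_{p,Y}$ and $\norm h_{p,Y}\le2\norm m_{p,Y}$ for all $Y$.

The Bochner--Fej\'er polynomials of $g$ are uniform limits of convex combinations of translates of $g$, and they converge uniformly to $g$. To approximate $h$, multiply it by $(1-\abs s/l)_+$, which is the Fourier transform of a probability measure, and convolve with a smooth compactly supported approximate identity. Together this gives measures $\mu_l$ such that $\F\mu_l\to m$ uniformly and $\norm{\F\mu_l}_{p,Y}\le3\norm m_{p,Y}$ for all $Y$.

Let $Y$ be a UMD space and $r\in(1,\infty)$. Then $Z:=\Ell^r(\R;Y)$ is a UMD space, and \eqref{eq:BGM} for the translation group on $Z$ yields
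\begin{equation}\label{eq:allr}
\sup_l\norm{\F\mu_l}_{r,Y}\le\sup_l\norm{\F\mu_l}_{p,Z}<\infty.
\end{equation}

\emph{Step 2: norm convergence.} Let $W=[H,Y]_\eta$ be a UMD Banach function space. Replacing $Y$ by $[H,Y]_{\eta'}$ and using reiteration \cite[Theorem 4.6.1]{BL}, we may take $\eta$ so close to $1$ that $\frac1p=\frac{1-\eta}2+\frac\eta r$ for some $r\in(1,\infty)$. Interpolation between $\Ell^2(\R;H)$ and $\Ell^r(\R;Y)$ gives
\[
\norm{\F\mu}_{p,W}\le C\norm{\F\mu}_\infty^{1-\eta}\norm{\F\mu}_{r,Y}^\eta
\]
for all measures $\mu$. Apply this to $\mu_l-\mu_{l'}$ and use \eqref{eq:allr}. It follows that $\F\mu_l\to m$ in the norm of $\Ma_{p,W}(\R)$.

\emph{Step 3: construction of $X$.} Fix an integer $n>p^*$. Let $W$ be the $\ell^p$-sum of all spaces $E_{N,\delta}$ with $\delta$ rational and $\beta_{p,E_{N,\delta}}\le n+1$. UMD constants and multiplier norms of an $\ell^p$-sum are the suprema of those of the summands. So $W$ is a UMD Banach function space, and Step 2 provides measures $\sigma_1,\dots,\sigma_n$ with
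\[
\norm{m_i-\F\sigma_i}_{p,W}\le1\qquad(i\le n).
\]
In particular $\norm{\F\sigma_i}_{p,\C}\le\norm{m_i}_{p,\C}+1$. The space $E_{N,0}$ is a Hilbert space, and $E_{N,\delta}=[E_{N,0},E_{N,1/4}]_{4\delta}$ isometrically. Hence there is a $\delta_0>0$ such that
\[
\norm{\F\sigma_i}_{p,E_{N,\delta}}\le\norm{\F\sigma_i}_{p,\C}^{1-4\delta}\norm{\sigma_i}^{4\delta}\le\norm{m_i}_{p,\C}+2
\]
for all $i\le n$, $\delta\le\delta_0$ and all $N$.

By Qiu's theorem we can choose $N$ with $\beta_{p,E_{N,\delta_0}}>n+1$. For this $N$ the function $\delta\mapsto\beta_{p,E_{N,\delta}}$ is continuous, and its value at $0$ is $p^*-1<n$. So there is a rational $\delta<\delta_0$ such that $X_n:=E_{N,\delta}$ satisfies $n<\beta_{p,X_n}<n+1$. Then $X_n$ is one of the summands of $W$, and therefore
\[
\norm{m_i}_{p,X_n}\le\norm{m_i}_{p,\C}+3\qquad(i\le n).
\]

Let $X$ be the $\ell^p$-sum of the spaces $X_n$, $n>p^*$. It is not a UMD space. For fixed $i$, the last estimate covers all but finitely many $n$, and each $X_n$ is finite-dimensional. Hence $m_i\in\Ma_{p,X}(\R)$. Finally, the lattice $X$ is $\min(p,\frac43)$-convex and $\max(p,4)$-concave with constants one, so it is uniformly convex \cite[Theorem 1.f.1]{LT}.
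\end{proof}

A \emph{Mikhlin symbol} is a function $m\in\mathrm C^1(\R\setminus\{0\})$ for which $\abs{m(s)}+\abs{sm'(s)}$ is bounded. Such a function belongs to $\Ma_{p,Y}(\R)$ for each UMD space $Y$ \cite[Section 5.3]{HNVW}.

\begin{theorem}\label{thm:class}
\begin{itemize}
\item[a)] Let $m\in\Ma_{p,Y}(\R)$ for all UMD spaces $Y$, and suppose that $m$ is periodic or has a limit as $\abs s\to\infty$. Then $m$ characterizes UMD if and only if $m$ is discontinuous.
\item[b)] A Mikhlin symbol $m$ characterizes UMD if and only if at least one of the limits $\lim_{s\to0}m(s)$ and $\lim_{\abs s\to\infty}m(s)$ does not exist.
\end{itemize}
\end{theorem}

\begin{proof}
Part a) follows from Theorem \ref{thm:osc} and Proposition \ref{prop:converse}. If both limits in b) exist then $m$ does not characterize UMD, by a).

Conversely, suppose that $m\in\Ma_{p,X}(\R)$ for a space $X$ which is not UMD. By Theorem \ref{thm:osc}, $m$ has a limit at $0$ and we may regard it as a continuous function. Suppose that $\abs{s_n}\to\infty$ and $m(s_n)\to a$. Since $m'$ vanishes at infinity, $m(s_n+y)\to a$ for each $y\in\R$. Fix an invariant mean $\Lambda_0$ and a free ultrafilter $\mathcal U$ on $\N$. Then
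\[
\Lambda(u):=\Lambda_0\big(y\mapsto\lim_{\mathcal U}u(s_n+y)\big)
\]
is an invariant mean with $\Lambda(m)=a$. By Proposition \ref{prop:means} all such values $a$ coincide, so $m$ has a limit at infinity.
\end{proof}

We can now prove Theorem \ref{thm:C}.

\begin{theorem}\label{thm:calculus}
Let $\w>0$ and $f\in\HT^\infty_1(\St_\w)$. If $f|_\R$ has no limit as $\abs s\to\infty$, then $f$ is group-bounded over $X$ if and only if $X$ is a UMD space. If the limit exists, then $f$ is group-bounded over a uniformly convex Banach lattice which is not a UMD space.
\end{theorem}

\begin{proof}
The functions $f(\cdot+\ui\alpha)$, $\abs\alpha<\w$, are Mikhlin symbols. By Lemma \ref{lem:calculus}, $f$ is group-bounded over every UMD space, as was first shown in \cite{Haase09}. If $f$ is group-bounded over $X$ then $f|_\R\in\Ma_{p,X}(\R)$, by the same lemma. So the first statement follows from Theorem \ref{thm:class} b).

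Now suppose that $f(s)\to c$ as $\abs s\to\infty$. By Vitali's theorem, $f(\cdot+s)\to c$ locally uniformly on $\St_\w$. Hence $f(\cdot+\ui\alpha)\in c+\mathrm C_0(\R)$ for $\abs\alpha<\w$. Apply Proposition \ref{prop:converse} to these functions for rational $\alpha$, and conclude with Lemma \ref{lem:calculus}.
\end{proof}

Real interpolation thus removes an obstruction at infinity which is present on every non-UMD space. At finite points it does not help. For the translation group on $\Ell^p(\R;X)$, the real interpolation spaces between $\Ell^p(\R;X)$ and the domain of the generator are the Besov spaces $\mathrm B^\theta_{p,q}(\R;X)$, and we have the following.

\begin{corollary}\label{cor:besov}
Let $\theta\in(0,1)$ and $q\in[1,\infty]$. Then $X$ is a UMD space if and only if some discontinuous $m\in\Ell^\infty(\R)$ is a bounded Fourier multiplier on $\mathrm B^\theta_{p,q}(\R;X)$.
\end{corollary}

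\begin{proof}
If $X$ is a UMD space, take $m=\sgn$ and interpolate. Conversely, let $\phi\in\mathrm C_c^\infty(\R)$. Then $T_\phi$ maps $\Ell^p(\R;X)$ boundedly into $\mathrm B^\theta_{p,q}(\R;X)$, which embeds in $\Ell^p(\R;X)$. So $m\phi\in\Ma_{p,X}(\R)$. For a suitable $\phi$ this function is discontinuous, and Theorem \ref{thm:osc} applies.
\end{proof}

\begin{remark}
In \cite{HR} the multipliers are subject to a condition at zero which is not needed on UMD spaces. Corollary \ref{cor:besov} shows that no function without a limit at zero can be admitted, for any space that is not UMD.
\end{remark}

\begin{remark}
For symbols with arbitrary behavior at infinity we do not have a complete criterion. A multiplier for a non-UMD space must be continuous and decompose as in Theorem \ref{thm:wiener}, whereas Proposition \ref{prop:converse} requires the remainder $h$ to vanish at infinity. Theorems \ref{thm:class} and \ref{thm:calculus} cover classes in which this gap does not arise.
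\end{remark}

\section{Additional results}\label{sec:additional}

By Theorem \ref{thm:osc}, $\Ma_{p,X}(\R)$ has a nontrivial idempotent only if $X$ is a UMD space. This has a sharp quantitative form.

\begin{proposition}\label{prop:riesz}
Let $E\subseteq\R$ be measurable, and suppose that neither $E$ nor its complement is a null set. Then
\[
\norm{\ind_E}_{p,X}\ge\norm{\ind_{(0,\infty)}}_{p,X}
\]
for each Banach space $X$. In particular, $\norm{\ind_E}_{p,\C}\ge1/\sin(\pi/p)$.
\end{proposition}

\begin{proof}
The value $\norm{\ind_{(0,\infty)}}_{p,\C}=1/\sin(\pi/p)$ is due to Hollenbeck and Verbitsky \cite{HV}. We may assume that $\ind_E\in\Ma_{p,X}(\R)$. By Propositions \ref{prop:local} and \ref{prop:martingale} a), it suffices to find a point $\xi$ with $(1,0)\in\Pi(\ind_E,\xi)$. This means that
\[
\sigma_r(\xi):=\int_0^r\abs{\ind_E(\xi+s)-\ind_E(\xi-s)}\ud s>0\qquad\text{for all }r>0.
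\]
Suppose that there is no such point. The set $B:=\{\xi\mid\osc(\ind_E,\xi)>0\}$ is closed and nonempty, and each $\sigma_r$ is continuous. By Baire's theorem there are $r>0$ and an open interval $I$ meeting $B$ such that $\sigma_r=0$ on $B\cap I$.

Let $\xi\in B\cap I$. If $\xi$ were isolated in $B$, then $\ind_E$ would be almost everywhere constant just to the left and just to the right of $\xi$. The two constants would agree because $\sigma_r(\xi)=0$, contradicting $\xi\in B$. So there are $\xi_n\in(B\cap I)\setminus\{\xi\}$ with $\xi_n\to\xi$. Reflecting first in $\xi$ and then in $\xi_n$ shows that, for large $n$,
\[
\ind_E(s+2(\xi_n-\xi))=\ind_E(s)\qquad\text{for almost all }s\text{ with }\abs{s-\xi}<r/2.
\]
Hence the distributional derivative of $\ind_E$ vanishes near $\xi$. This again contradicts $\xi\in B$.
\end{proof}

Two classical rigidity theorems for measures are Helson's description of the idempotents on the circle \cite{Helson} and the Beurling--Helson theorem on bounded groups \cite{BH}. The first, up to sets of density zero, and the second hold for $X$-valued multipliers exactly when $X$ is not a UMD space. For scalar $\Ell^p$-multipliers with $p\ne2$, Lebedev and Olevskii \cite{LO} proved a version of the second with piecewise affine functions in place of affine ones.

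\begin{proposition}\label{prop:helson}
The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is not a UMD space.
\item[(ii)] Each $E\subseteq\Z$ with $\ind_E\in\Ma_{p,X}(\Z)$ differs from a periodic set by a set of upper Banach density zero.
\item[(iii)] Each continuous $\varphi\colon\R\to\R$ with $\sup_{t\in\R}\norm{\ue^{\ui t\varphi}}_{p,X}<\infty$ is affine.
\end{itemize}
\end{proposition}

\begin{proof}
If $X$ is a UMD space then $E=\N$ violates (ii) and $\varphi(s)=\abs s$ violates (iii). So assume (i).

For (ii), write $J\ind_E=g+h$ using Lemma \ref{lem:extension} and Theorem \ref{thm:wiener}. Since $h$ is uniformly continuous, \eqref{eq:null} implies that the averages of $\abs h$ over long intervals of $\Z$ tend to zero uniformly. The sequence $\operatorname{dist}(g(k),\{0,1\})$ is almost periodic and is dominated by $\abs{h(k)}$, so it vanishes. Thus $g|_\Z=\ind_{E'}$ for a set $E'$, which is periodic because $g|_\Z$ is almost periodic. Moreover, $\ind_{E\triangle E'}=\abs h$ on $\Z$.

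For (iii), fix a nonzero $\phi\in\mathrm C^\infty_c(-2,2)$ with $\phi\ge0$, and let $K_t:=\F^{-1}(\phi\ue^{\ui t\varphi})$. The $\Ell^2$-norm of $\phi\ue^{\ui t\varphi}$ does not depend on $t$, so $\inf_t\norm{K_t}_\infty>0$ by Lemma \ref{lem:flat}. As the $\F K_t$ are supported in a fixed compact set, also $\inf_t\norm{K_t}_4>0$. Put
\[
\Psi(x,y,z):=\varphi(x)+\varphi(y)-\varphi(z)-\varphi(x+y-z).
\]
By Plancherel's theorem,
\[
(2\pi)^3\norm{K_t}_4^4=\int_{\R^3}\phi(x)\phi(y)\phi(z)\phi(x+y-z)\,\ue^{\ui t\Psi(x,y,z)}\ud x\ud y\ud z.
\]
The means $\frac1T\int_0^T\ue^{\ui t\Psi}\ud t$ converge boundedly and pointwise to $\ind_{\{\Psi=0\}}$. Averaging the last identity therefore shows that $\{\Psi=0\}$ has positive measure.

Each $\ue^{\ui t\Psi}$ is a product of four functions $\ue^{\pm\ui t\varphi}$ composed with nonzero linear forms. By Fubini's theorem these products are bounded in $\Ma_{p,X}(\R^3)$, so $\ind_{\{\Psi=0\}}\in\Ma_{p,X}(\R^3)$. By Theorem \ref{thm:osc} this function is continuous, hence equal to $1$ almost everywhere. Since $\Psi$ is continuous it vanishes identically, and $\varphi$ is affine.
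\end{proof}

\subsection{Results for sectorial operators}

For $\psi\in(0,\pi)$ let $\mathrm S_\psi:=\{z\in\C\setminus\{0\}\mid\abs{\arg z}<\psi\}$. The operator $-\mathrm d^2/\mathrm dt^2$ is sectorial on $\Ell^p(\R;X)$ for every $X$. For $f\in\HT^\infty(\mathrm S_\psi)$, the operator $f(-\mathrm d^2/\mathrm dt^2)$ is the Fourier multiplier with symbol $f(s^2)$, which is a Mikhlin symbol by Cauchy's estimates. Theorem \ref{thm:class} b) therefore extends Guerre-Delabri\`ere's theorem on imaginary powers \cite{GD} to a classification of the whole $\HT^\infty$-calculus.

\begin{corollary}
Let $f\in\HT^\infty(\mathrm S_\psi)$. If $f(\lambda)$ fails to converge as $\lambda\downarrow0$, or as $\lambda\to+\infty$, then $f(-\mathrm d^2/\mathrm dt^2)$ is bounded on $\Ell^p(\R;X)$ if and only if $X$ is a UMD space. If both limits exist, then it is bounded for some uniformly convex Banach lattice $X$ which is not a UMD space.
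\end{corollary}

\end{document}
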